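\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}
\title[The Schr\"odinger flow with rough data]{Local well-posedness of the Schr\"odinger flow into K\"ahler manifolds with boundary conditions and rough initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

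\begin{abstract}
We prove that the Schr\"odinger flow from a compact Riemannian manifold of dimension $m\ge2$ into a compact K\"ahler manifold, with Neumann or Dirichlet conditions, is locally well-posed in $H^s$ for $s>(m+1)/2$ under the necessary compatibility conditions. For surfaces with boundary we need $s>5/3$, and the usual exceptional trace indices are excluded. The range of $s$ is new even on flat tori.
\end{abstract}
\maketitle

\section{Introduction}
The equation $\p_tu=u\times\Delta u$ for a map into the unit sphere $\U^2$ goes back to the work of Landau and Lifshitz \cite{LL} on ferromagnets. In a bounded sample it comes with the natural boundary condition $\p_\nu u=0$. Chen and Wang \cite{CW3} recently solved this problem locally in time on domains of $\R^3$, for data in $H^{2k+3}$ satisfying the necessary compatibility conditions, and asked what happens for other K\"ahler targets.

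This paper treats all compact K\"ahler targets and all dimensions $m\ge2$. It also admits initial maps that are not Lipschitz.

\subsection{Definitions and backgrounds}
Let $(M,g)$ be a compact Riemannian manifold of dimension $m\ge2$, with smooth and possibly empty boundary and outward unit normal $\nu$. Let $(N,J,h)$ be a closed K\"ahler manifold, isometrically embedded in $\R^K$. Write $H^s=W^{s,2}(M,\R^K)$, and let $H^s(M,N)$ be the subset of $N$-valued maps. With $\n$ the pull-back connection and $\tau(u)=\operatorname{tr}\n du$, the Schr\"odinger flow is
\begin{equation}\label{SF}
\p_tu=J(u)\tau(u)\quad\text{on }M\times[0,T],\qquad u(0)=u_0.
\end{equation}
On $\p M$ we impose one of the conditions
\[
\text{(N)}\quad \p_\nu u=0,\qquad\qquad \text{(D)}\quad u=\varphi,
\]
where $\varphi\in C^\infty(\p M,N)$ is fixed. Put $\kappa=1$ in case (N) and $\kappa=0$ in case (D).

For a smooth solution let $v_0=u$ and $v_l=\n_t^{l-1}\p_tu$. The equation turns $v_l$ into an expression $v_l(u)$ of order $2l$ in the space variables. Differentiating the boundary condition in time, one finds that on $\p M$
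\begin{equation}\label{CC}
\begin{aligned}
\text{(N):}&\quad \p_\nu u_0=0,&\n_\nu v_l(u_0)&=0\quad(l\ge1);\\
\text{(D):}&\quad u_0=\varphi,&v_l(u_0)&=0\quad(l\ge1).
\end{aligned}
\end{equation}
The condition with index $l\ge0$ has order
\[d_l=2l+\kappa.\]
For $s>m/2$ it makes sense in $H^s$ when $d_l<s-\frac12$; see Lemma \ref{cont}. Let $X^s$ be the set of $u_0\in H^s(M,N)$ satisfying \eqref{CC} for all such $l$, with the metric of $H^s$. If $\p M=\emptyset$, then $X^s=H^s(M,N)$.

\subsection{Related works}
On domains without boundary, local solutions were constructed by Sulem, Sulem and Bardos \cite{SSB} for the sphere. For K\"ahler targets they were constructed by Ding and Wang \cite{DW} and by McGahagan \cite{Mc}, in $H^k$ with $k>\frac m2+1$ an integer. Uniqueness was studied in \cite{Mc,SW}. On $\R^m$, small data can be handled at the critical regularity \cite{BIKT}, by dispersive arguments that are not available on compact manifolds.

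For compact domains, the lowest regularity known to us is due to Tu and Zhou \cite{TZ}. On the flat torus $\mathbb T^m$ they obtain local well-posedness for $s>\frac m2+\frac56$ with a compact K\"ahler target, and for $s>\frac m2+\frac12$ when $N=\U^2$ and $m\ge3$.

For the boundary value problem, the best result we know was obtained in the series \cite{CW1,CW2,CW3}.

\begin{thm}[Chen--Wang]\label{CW}
Let $M$ be the closure of a smooth bounded domain in $\R^3$, let $N=\U^2$, and impose {\rm(N)}. If $k\ge0$ is an integer and $u_0\in X^{2k+3}$, then \eqref{SF} has a unique local solution with $\p_t^iu\in L^\infty([0,T],H^{2k+3-2i})$ for $0\le i\le k+1$. For $k\ge1$, the time $T$ depends only on $\norm{u_0}_{H^5}$.
\end{thm}

Their proof uses the algebra of the cross product. Problem b of \cite{CW3} asks for regular or smooth solutions with an arbitrary compact K\"ahler target under \eqref{CC}. A separate paper on that question is announced there; we are not aware that it has appeared.

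\subsection{Main results}
Set
\[
s_*=\begin{cases}5/3&\text{if $m=2$ and $\p M\ne\emptyset$},\\ (m+1)/2&\text{otherwise}.\end{cases}
\]
We call a real number $s$ \emph{admissible} if $s>s_*$ and, when $\p M\neq\emptyset$, $s\ne d_l+\frac12$ for all $l$. Every integer larger than $s_*$ is admissible. All constants may depend on $M$, $N$ and $\varphi$.

\begin{thm}\label{main}
Impose {\rm(N)} or {\rm(D)}. Let $s$ be admissible and $R>0$. There is $T=T(s,R)>0$ such that the following holds for all $u_0\in X^s$ with $\norm{u_0}_{H^s}\le R$.
\begin{enumerate}
\item Problem \eqref{SF} has a solution $u\in C([0,T],X^s)$ with
\begin{equation}\label{bound}
\sup_{0\le t\le T}\norm{u(t)}_{H^s}+\norm{u}_{L^2([0,T],C^1(M))}\le C(s,R).
\end{equation}
Moreover, $\p_t^iu\in C([0,T],H^{s-2i})$ for $0\le2i\le s$.
\item It is the only weak solution in $L^\infty([0,T],H^1)\cap L^2([0,T],W^{1,\infty})$. Any two weak solutions $u,u'$ in this class satisfy
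\[
\norm{u(t)-u'(t)}_{L^2}\le C\exp\Big(C\int_0^t\big(\norm{du}_{L^\infty}^2+\norm{du'}_{L^\infty}^2\big)\Big)\norm{u(0)-u'(0)}_{L^2}.
\]
\item The map $u_0\mapsto u$ is continuous into $C([0,T],H^s)$.
\item Let $T^*$ be the maximal time of existence in $X^s$, and let $s_*<\sigma\le s$. Then $T^*$ is bounded below in terms of $\sigma$ and $\norm{u_0}_{H^\sigma}$. If $T^*<\infty$, then $\norm{u(t)}_{H^\sigma}\to\infty$ as $t\to T^*$.
\end{enumerate}
The solution is smooth on $M\times[0,T^*)$ if and only if $u_0$ is smooth and satisfies \eqref{CC} for every $l$.
\end{thm}

\begin{rem}
Theorem \ref{main} answers Problem b of \cite{CW3}. In the setting of Theorem \ref{CW}, it replaces $s=3,5,7,\dots$ by every real $s>2$ other than $\frac72,\frac{11}2,\dots$. It controls the lifespan by any $H^\sigma$ norm with $\sigma>2$, and adds continuity in time and in the data.

For $\p M=\emptyset$, it lowers the threshold of \cite{TZ} for K\"ahler targets from $\frac m2+\frac56$ to $\frac m2+\frac12$, and replaces the torus by any closed manifold. The Lipschitz dependence in \cite{TZ} is measured in $H^{s-1}$, whereas ours is measured in $L^2$.
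\end{rem}

For $m\ge3$, the range of $s$ in \eqref{bound} is sharp up to the endpoint.

\begin{thm}\label{sharp}
Let $M$ be the closed unit ball of $\R^m$, $m\ge3$, and let $N=\U^2$ and $\mathbf n=(0,0,1)$. Impose {\rm(N)}, or {\rm(D)} with $\varphi=\mathbf n$. If $0\le s<(m+1)/2$, there are global smooth solutions $u^{(\ell)}$ such that
\[\norm{u^{(\ell)}(0)-\mathbf n}_{H^s}\to0,\qquad \norm{du^{(\ell)}}_{L^2([0,T],L^\infty)}\to\infty\quad\text{for every }T>0.\]
\end{thm}

This concerns the estimate \eqref{bound} and does not assert ill-posedness below $(m+1)/2$. We do not know whether $5/3$ is optimal for surfaces with boundary.

Section 2 describes the argument, and Section 3 collects notation and known results. Section 4 contains interpolation inequalities, and Section 5 treats the compatibility conditions. Energy estimates are proved in Section 6. Section 7 constructs approximate solutions on a common time interval, and Section 8 proves the two theorems. The parabolic theory is in Appendix A.

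\section{Strategies in the proof of Theorem \ref{main}}

\subsection{The approximation scheme}
Following \cite{DW}, we use the parabolic equation
\begin{equation}\label{PF}
\p_tu=(\ep+J(u))\tau(u)
\end{equation}
with the given boundary condition. Its higher compatibility conditions depend on $\ep$. For this reason Chen and Wang \cite{CW3} regularize the equations for the $v_l$ instead. We keep \eqref{PF} and change the data. We truncate $u_0$ at frequency $2^j$, choose $\ep_j$ to be a large power of $2^{-j}$, and correct the truncated map in a boundary layer of width $2^{-j}$. Adjusting data to meet compatibility conditions is classical for hyperbolic systems \cite{RM}. Here the correction must keep the map in $N$ and be no larger than the truncation error.

\subsection{The outline of the proof}
Let $u_j$ be the resulting solutions. We use three estimates.

\textbf{1. A high norm of $u_j$.} As in \cite{CW1,CW2,CW3}, we estimate covariant time derivatives and recover space derivatives by elliptic theory. The growth is controlled by $\int\norm{u_j}_{C^1}^2dt$.

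\textbf{2. The $L^2$ norm of $u_{j+1}-u_j$.} We use the squared distance on $N$, as Song and Wang \cite{SW} do following \cite{Mc}. They couple it to a first-order energy. A cancellation in the Hessian lets us close the estimate without that energy, so the same integral controls it.

\textbf{3. The $L^2_tC^1_x$ norm of $u_{j+1}-u_j$.} The $(1,0)$ part of this difference solves a linear Schr\"odinger equation with a source that loses one derivative. The loss is harmless on time intervals of length about $2^{-j}$, an idea used for the Benjamin--Ono equation in \cite{KT,KK}. The Strichartz estimates of \cite{BGT,BSS} hold on intervals of this length.

Summing the third estimate controls the integral required by the first two. We then reach $H^s$ by the Bona--Smith method \cite{BS} with Tao's frequency envelopes \cite{Tao}, in the form presented in \cite{IT}.

\section{Preliminary}

\subsection{Geometric setup and weak solutions}
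We write $D$ for the Levi-Civita derivative of $M$, applied componentwise to $\R^K$-valued functions. We abbreviate $L^p([0,T],Y)$ to $L^pY$.

Let $\Pi$ be the nearest point projection onto $N$. For $y\in N$, the matrix $P(y)=d\Pi(y)$ is the orthogonal projection onto $T_yN$. Extend $J(y)$ by zero on the normal space. Then $J$ is skew-symmetric, $J^2=-P$, and $\tau(u)=P(u)\Delta u$. For $0\le\ep\le1$ put
\[
J_\ep=\ep P+J,\qquad J_\ep^0=P,\qquad J_\ep^{-1}=\frac{\ep P-J}{1+\ep^2}.
\]
Thus $J_\ep J_\ep^{-1}=P$, and \eqref{PF} reads $\p_tu=J_\ep(u)\Delta u$. We extend $\Pi$ from a neighborhood of $N$, and all smooth functions on $N$, to smooth compactly supported functions on $\R^K$.

Let $\mathcal V=H^1$ in case (N) and $\mathcal V=H^1_0$ in case (D).

\begin{defn}\label{weak}
A \emph{weak solution with force} $f\in L^2L^2$ is an $N$-valued map
\[u\in C([0,T],L^2)\cap L^\infty H^1\cap L^2W^{1,\infty},\]
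with trace $\varphi$ in case (D), such that
\[
\frac d{dt}\int_M\ip{u,\phi}=\int_M\ip{Du,D(J(u)\phi)}+\int_M\ip{f,\phi}\qquad\text{for all }\phi\in\mathcal V.
\]
If $f=0$, we call $u$ a weak solution.
\end{defn}

Such a map has $\p_tu\in L^2\mathcal V'$. A classical solution of \eqref{PF} is a weak solution with force $\ep\tau(u)$.

\subsection{Preliminary lemmas}
The first lemma follows by applying the usual elliptic estimate \cite{LM} to $f,\Delta f,\dots,\Delta^{k-1}f$.

\begin{lem}\label{ell}
Let $n=2k\ge2$. For $f\in H^n$,
\[
\norm f_{H^n}\le C\Big(\norm{\Delta^kf}_{L^2}+\sum_{l<k}\norm{\p_\nu^\kappa\Delta^lf}_{H^{n-d_l-1/2}(\p M)}+\norm f_{H^{n-2}}\Big).
\]
\end{lem}

Throughout, $\ld_j=2^j$. The next lemma is the discrete $J$-method description \cite{BL} of $H^s=(L^2,H^n)_{s/n,2}$.

\begin{lem}\label{sum}
Let $0<s<n$ and $(c_j)\in\ell^2$. If $\norm{f_j}_{L^2}\le\ld_j^{-s}c_j$ and $\norm{f_j}_{H^n}\le\ld_j^{n-s}c_j$, then $\sum f_j$ converges in $H^s$, and $\norm{\sum f_j}_{H^s}\le C\norm{c}_{\ell^2}$.
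\end{lem}

Let $p_*=3$ if $m=2$ and $\p M\ne\emptyset$, and let $p_*=2$ otherwise. Then $s_*=1+\frac m2-\frac1{p_*}$. Functions of $\Delta$ refer to its realization with the boundary condition $\p_\nu^\kappa\psi=0$.

\begin{thm}[\cite{BGT,BSS}]\label{str}
For every $p\in(p_*,\infty)$ there is $q\in(2,\infty)$ such that $\varsigma:=\frac m2-\frac mq-\frac2p\ge0$ and the following holds. If $\mu\ge1$ and $\psi$ is spectrally localized for $-\Delta$ to $[\mu^2/4,4\mu^2]$, then
\[\norm{e^{\ii t\Delta}\psi}_{L^p([0,\mu^{-1}],L^q)}\le C\mu^\varsigma\norm\psi_{L^2}.\]
\end{thm}

For closed $M$ this is the semiclassical estimate of \cite[Section 2]{BGT}, with $\varsigma=0$. For $\p M\neq\emptyset$ it is \cite[Theorem 2.1]{BSS} applied to a free solution. That theorem covers both boundary conditions and all $p>2$, $q<\infty$ with $\frac3p+\frac2q\le1$ if $m=2$, or $\frac1p+\frac1q\le\frac12$ if $m\ge3$.

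\section{Sobolev-interpolation inequalities}

\subsection{Differential polynomials}
A \emph{monomial} of weight $a_1+\dots+a_r$ is an expression
\[
A(x,u,\ep)\#D^{a_1}u\#\cdots\#D^{a_r}u,\qquad r\ge0,\quad a_i\ge1.
\]
Here $A$ is a smooth tensor, compactly supported in $u$, and $\#$ denotes a contraction. We use three classes:
\begin{itemize}
\item $\cP_d$ consists of finite sums of monomials of weight at most $d$;
\item $\cP_d'\subset\cP_d$, for $d\ge1$, is defined by also requiring every $a_i<d$;
\item $\cP^3_d\subset\cP_d$ is defined by also requiring $r\ge3$.
\end{itemize}
Let $\cD_\ep Q$ be the derivative of $Q(u)$ in the direction $J_\ep(u)\Delta u$. Along a solution of \eqref{PF} it equals $\p_tQ(u)$. By the Leibniz rule, in each of the three classes $D$ raises the index $d$ by one and $\cD_\ep$ raises it by two.

\begin{lem}\label{cont}
If $s>m/2$ and $d\le s$, each $Q\in\cP_d$ defines a continuous map $H^s\times[0,1]\to H^{s-d}$.
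\end{lem}
\begin{proof}
The map $(u,\ep)\mapsto A(x,u,\ep)$ is continuous into $H^s$. Multiplication $H^{s-a}\times H^{s-b}\to H^{s-a-b}$ is continuous when $a,b\ge0$ and $a+b\le s$. Apply this repeatedly.
\end{proof}

\begin{lem}\label{moser}
Let $n\ge2$ and $u\in C^n(M,N)$. Put $\cE=1+\norm u_{H^n}$ and $B=1+\norm u_{C^1}$. The following bounds are uniform in $\ep$.
\begin{enumerate}
\item If $Q\in\cP_n$, then $\norm{Q(u)}_{L^2}\le C\cE$.
\item If $Q\in\cP^3_{n+2}$, then $\norm{Q(u)}_{L^2}\le CB^2\cE$.
\item If $Q\in\cP_n'$ and $m/2<\sigma<n$, there is $\vartheta<1$ such that $\norm{Q(u)}_{L^2}\le C(R)\cE^\vartheta$ whenever $\norm u_{H^\sigma}\le R$.
\end{enumerate}
\end{lem}
\begin{proof}
The Gagliardo--Nirenberg inequalities for the bounded function $u$ and for $Du$ give, for $1\le a\le n$,
\begin{equation}\label{GN}
\norm{D^au}_{L^{2n/a}}\le C\cE^{\frac an},\qquad
\norm{D^au}_{L^{2(n-1)/(a-1)}}\le CB^{\frac{n-a}{n-1}}\cE^{\frac{a-1}{n-1}}.
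\end{equation}
The first bound and H\"older's inequality prove (1).

For (2), it remains to consider a monomial of weight $d\in\{n+1,n+2\}$ with $r\ge3$. Then every $a_i\le n$, and $\sum\frac{a_i-1}{n-1}\le1<\sum\frac{a_i}n$. Choose $\omega\in(0,1]$ so that the numbers
\[
\frac2{p_i}=(1-\omega)\frac{a_i}n+\omega\frac{a_i-1}{n-1}=\frac{a_i}n-\frac\omega n\,\frac{n-a_i}{n-1}
\]
add up to $1$. Equivalently, $\omega\sum\frac{n-a_i}{n-1}=d-n$. Interpolating the two bounds in \eqref{GN} gives $\prod\norm{D^{a_i}u}_{L^{p_i}}\le CB^{d-n}\cE$, which proves (2).

For (3), let $1\le a<n$. Sobolev embedding gives $\norm{D^au}_{L^{2n/a}}\le C\norm u_{H^b}$, where
\[b=a+\Big(1-\frac an\Big)\frac m2<\frac an\,n+\Big(1-\frac an\Big)\sigma.\]
Interpolation between $H^\sigma$ and $H^n$ bounds this norm by $C(R)\cE^{\vartheta_a}$ with $\vartheta_a<a/n$. Now use H\"older's inequality.
\end{proof}

\subsection{A space-time Lipschitz estimate}

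\begin{prop}\label{lin}
Let $\sigma>s_*$, let $n\ge2m+1$ be an integer, and let $T\le1$. Suppose that $\phi\in C^1([0,T],H^n(M,\mathbb C))$ and $\p_\nu^\kappa\phi=0$ on $\p M$. Put $f=(\p_t-\ii\Delta)\phi$. Then for every $\Lambda\ge1$,
\[
\norm\phi_{L^2C^1}\le C\Lambda^\sigma\big(\norm\phi_{L^\infty L^2}+\Lambda^{-1}\norm f_{L^2L^2}\big)+C\Lambda^{2m-n}\norm\phi_{L^\infty H^n},
\]
where $C$ is independent of $T$ and $\Lambda$.
\end{prop}
\begin{proof}
Choose $p>p_*$ with $1+\frac m2-\frac1p<\sigma$, and take $q,\varsigma$ from Theorem \ref{str}. Let $G=e^{\Lambda^{-2}\Delta}$.

Split $\psi\in L^2$ according to the spectral intervals $[0,1]$ and $(\mu^2/4,\mu^2]$, $\mu=2,4,\dots$. The first piece lies in a fixed finite-dimensional space. An interval of length $\Lambda^{-1}$ is covered by at most $1+\mu/\Lambda$ intervals of length $\mu^{-1}$. Hence
\begin{align*}
\norm{e^{\ii t\Delta}G\psi}_{L^p([0,\Lambda^{-1}],L^q)}
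&\le C\sum_{\mu=1,2,4,\dots}\Big(1+\frac\mu\Lambda\Big)\mu^\varsigma e^{-\mu^2/(4\Lambda^2)}\norm\psi_{L^2}\\
&\le C\Lambda^\varsigma\log(2\Lambda)\norm\psi_{L^2}.
\end{align*}
Let $I\subset[0,T]$ be an interval of length at most $\Lambda^{-1}$. Duhamel's formula and the Minkowski and H\"older inequalities give
\[
\norm{G\phi}_{L^2(I,L^q)}\le C\Lambda^{\varsigma+\frac1p-\frac12}\log(2\Lambda)\big(\norm\phi_{L^\infty L^2}+\Lambda^{-\frac12}\norm f_{L^2(I,L^2)}\big).
\]
Partition $[0,T]$ into at most $2\Lambda$ such intervals and sum the squares:
\begin{equation}\label{low}
\norm{G\phi}_{L^2L^q}\le C\Lambda^{\varsigma+\frac1p}\log(2\Lambda)\big(\norm\phi_{L^\infty L^2}+\Lambda^{-1}\norm f_{L^2L^2}\big).
\end{equation}

Put $r=n-m\ge m+1$, so that $H^n\subset W^{r,q}$. At each time, $\phi$ lies in the domain of $\Delta$. The heat semigroup contracts $L^q$. Together with interpolation and Young's inequality, this gives
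\[
\norm{\phi-G\phi}_{L^q}\le\Lambda^{-2}\norm{\Delta\phi}_{L^q}\le\tfrac12\norm\phi_{L^q}+C\Lambda^{-r}\norm\phi_{W^{r,q}}.
\]
By the Gagliardo--Nirenberg inequality, it follows that
\[
\norm\phi_{C^1}\le C\Lambda^{1+\frac mq}\big(\norm\phi_{L^q}+\Lambda^{-r}\norm\phi_{W^{r,q}}\big)
\le C\Lambda^{1+\frac mq}\norm{G\phi}_{L^q}+C\Lambda^{2m-n}\norm\phi_{H^n}.
\]
Insert \eqref{low}, and note that $1+\frac mq+\varsigma+\frac1p=1+\frac m2-\frac1p<\sigma$.
\end{proof}

\section{Compatibility conditions}

\subsection{Structure of the conditions}
Extend $\nu$ to a smooth vector field on $M$, and $\varphi$ to a smooth $\R^K$-valued function. Define
\[V_l^\ep=\cD_\ep^lu,\qquad v_0^\ep=u,\qquad v_{l+1}^\ep=P(u)\cD_\ep v_l^\ep.\]
Both $V_l^\ep$ and $v_l^\ep$ belong to $\cP_{2l}$. For $l\ge1$ each of their monomials has $r\ge1$, and along \eqref{PF} they equal $\p_t^lu$ and $\n_t^{l-1}\p_tu$, respectively. Define $\Gamma_l^\ep\in\cP_{d_l}$ by
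\[
\text{(N):}\ \ \Gamma_l^\ep=P(u)\p_\nu v_l^\ep;\qquad
\text{(D):}\ \ \Gamma_0^\ep=u-\varphi,\quad\Gamma_l^\ep=v_l^\ep\ \ (l\ge1).
\]
Conditions \eqref{CC} say that $\Gamma_l^0(u_0)=0$ on $\p M$.

\begin{lem}\label{struct}
For $N$-valued maps the following hold.
\begin{enumerate}
\item For $l\ge1$, modulo $\cP'_{2l}$,
\[v_l^\ep=J_\ep^l\Delta^lu,\qquad \Delta^lu=J_\ep^{-l}v_l^\ep.\]
For $d_l\ge1$, modulo $\cP'_{d_l}$,
\[\Gamma_l^\ep=J_\ep^l\p_\nu^\kappa\Delta^lu,\qquad \p_\nu^\kappa\Delta^lu=J_\ep^{-l}\Gamma_l^\ep.\]
\item Suppose that $\Gamma_0^\ep=0$ on $\p M$. Then $\Gamma_1^\ep,\dots,\Gamma_L^\ep$ all vanish on $\p M$ if and only if $\p_\nu^\kappa V_1^\ep,\dots,\p_\nu^\kappa V_L^\ep$ do.
\end{enumerate}
\end{lem}
\begin{proof}
We have $v_1^\ep=J_\ep\Delta u$. For $l\ge1$, the only term of $\cD_\ep(J_\ep^l\Delta^lu)$ containing a derivative of order $2l+2$ is $J_\ep^{l+1}\Delta^{l+1}u$. Induction gives the formulas for $v_l^\ep$ and $\Gamma_l^\ep$. Differentiating $u=\Pi(u)$ shows that $(I-P(u))D^du\in\cP_d'$. This gives the other two formulas.

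For (2), compare \cite[Proposition 5.2]{CW3}. The Gauss formula reads
\[
\cD_\ep v_l^\ep=v_{l+1}^\ep+d^2\Pi(u)(v_1^\ep,v_l^\ep),\qquad
\p_\nu v_l^\ep=P(u)\p_\nu v_l^\ep+d^2\Pi(u)(\p_\nu u,v_l^\ep)
\]
for $l\ge1$. By the first identity, $V_l^\ep-v_l^\ep$ is a sum of terms $A(u)(v_{a_1}^\ep,\dots,v_{a_r}^\ep)$ with $r\ge2$ and $1\le a_i<l$. The equivalence follows by induction, using the second identity in case (N).
\end{proof}

In particular, a sufficiently regular solution of \eqref{PF}, with $0\le\ep\le1$, satisfies $\Gamma_l^\ep(u(t))=0$ on $\p M$ at all times.

\subsection{Compatible approximation of the initial data}
Embed $M$ isometrically in a closed manifold $\tilde M$ of the same dimension. Fix a linear extension operator $u_0\mapsto\tilde u_0$ that is bounded on every $H^a$, $a\ge0$. Let $S_j$ be the spectral projection of $-\Delta_{\tilde M}$ onto $[0,\ld_j^2]$, and put $S_{-1}=0$.

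Let $\theta$ be admissible. Fix $\delta\in(0,\frac14)$, smaller than every $|\theta-d_l-\frac12|$ if $\p M\ne\emptyset$. For $u_0\in H^\theta$ define
\begin{equation}\label{env}
c_j=\ld_j^{-\delta}+\sum_{i\ge0}2^{-\delta|i-j|}\ld_i^\theta\norm{(S_i-S_{i-1})\tilde u_0}_{L^2(\tilde M)},\qquad e_j=\ld_j^{-\theta}c_j.
\end{equation}
The map $u_0\mapsto(c_j)$ is Lipschitz from $H^\theta$ to $\ell^2$. Also $c_i\le2^{\delta|i-j|}c_j$ and $c_j\ge\ld_j^{-\delta}$. Therefore
\begin{equation}\label{geom}
\sum_{i\ge j}\ld_i^ae_i\le C\ld_j^ae_j\quad(a<\theta-\delta),\qquad
1+\sum_{i\le j}\ld_i^ae_i\le C\ld_j^ae_j\quad(a>\theta+\delta).
\end{equation}

\begin{prop}\label{data}
Let $s$ be admissible, let $n\ge s+1$ be an integer, and put $\ep_j=\ld_j^{-n-2}$. For every $R$ there is $j_0=j_0(s,n,R)$ with the following property. Given $u_0\in X^s$ with $\norm{u_0}_{H^s}\le R$, there are maps $u_{0,j}\in C^\infty(M,N)$, $j\ge j_0$, such that
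\[\Gamma_l^{\ep_j}(u_{0,j})=0\quad\text{on }\p M\quad\text{for }0\le l\le n.\]
Moreover, for every admissible $\theta\in[s,n-1]$ with $u_0\in X^\theta$,
\begin{equation}\label{dataest}
\norm{u_{0,j}-u_0}_{L^2}\le Ce_j,\qquad\norm{u_{0,j}}_{H^n}\le C\ld_j^ne_j.
\end{equation}
Here $C$ depends only on $n$, $\theta$ and a bound for $\norm{u_0}_{H^\theta}$.
\end{prop}
\begin{proof}
The construction does not involve $\theta$. We enlarge $j_0$ finitely many times, always using the estimates for $\theta=s$.

Write $F_j=O(\mu_j)$ if $\norm{F_j}_{H^r}\le C_r\ld_j^r\mu_j$ for all integers $r\ge0$. Call a sequence $z_j$ \emph{tame} if $\norm{z_j}_{C^r}\le C_r\ld_j^r$ for all $r\ge0$. If $F_j=O(\mu_j)$, the Gagliardo--Nirenberg and multiplicative trace inequalities give
\begin{equation}\label{tr}
\norm{F_j}_{C^r}\le C_r\ld_j^{r+m/2}\mu_j,\qquad\norm{F_j}_{H^r(\p M)}\le C_r\ld_j^{r+1/2}\mu_j.
\end{equation}
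Note that $\ld_j^{m/2}e_j\le C\ld_j^{-1/2}$ and $\ep_j\le e_j$. If $z_j$ is tame and $z_j'-z_j=O(e_j)$, then $z_j'$ is tame. The mean value theorem and the Leibniz rule then give, for $Q\in\cP_d$,
\begin{equation}\label{diffQ}
Q(z_j',\ep)-Q(z_j,0)=O(\ld_j^de_j)\qquad\text{for }0\le\ep\le\ep_j.
\end{equation}

\emph{Step 1: Truncation.} Put $f_j=(S_j\tilde u_0)|_M$. Then $f_{j+1}-f_j=O(e_j)$. Summing \eqref{tr} shows that $f_j$ is tame and that $\norm{f_j-u_0}_{C^0}\le C\ld_j^{-1/2}$.

Let $w_j=\Pi(f_j)$ for $j\ge0$. This sequence is tame, converges to $u_0$ in $H^\theta$, and is $N$-valued for $j\ge j_0$. By \eqref{diffQ}, $w_{j+1}-w_j=O(e_j)$. By \eqref{geom}, the maps $w_j$ satisfy \eqref{dataest}. If $\p M=\emptyset$, we are done. Otherwise it suffices to meet the boundary conditions by a change of size $O(e_j)$.

\emph{Step 2: The boundary defect.} We claim that whenever $z_j-w_j=O(e_j)$,
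\begin{equation}\label{defect}
\norm{\Gamma_l^{\ep_j}(z_j)}_{H^r(\p M)}\le C_{r,l}\ld_j^{r+d_l+1/2}e_j\qquad(r,l\ge0).
\end{equation}
By \eqref{tr} and \eqref{diffQ}, it suffices to prove this bound for $g_j=\Gamma_l^0(w_j)|_{\p M}$. The same two estimates give
\[\norm{g_{i+1}-g_i}_{H^r(\p M)}\le C\ld_i^{r+d_l+1/2}e_i.\]
If $r+d_l+\frac12>\theta+\delta$, sum over $i<j$ using \eqref{geom}. This covers all large $r$, and it covers $r=0$ when $d_l+\frac12>\theta$.

If $d_l+\frac12<\theta$, then $g_i\to\Gamma_l^0(u_0)|_{\p M}=0$ in $L^2(\p M)$, by Lemma \ref{cont} and the assumption $u_0\in X^\theta$. Summing over $i\ge j$ gives the bound for $r=0$. The remaining values of $r$ follow by interpolation.

\emph{Step 3: Correction.} We treat $l=0,1,\dots,n$ in turn. Suppose that $z_j$ is smooth and $N$-valued, that $z_j-w_j=O(e_j)$, and that $\Gamma_i^{\ep_j}(z_j)=0$ on $\p M$ for $i<l$. Put $d=d_l$, and define on $\p M$
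\[
b_j=J_{\ep_j}(z_j)^{-l}\,\Gamma_l^{\ep_j}(z_j)\quad\text{if }d\ge1,\qquad b_j=z_j-\varphi\quad\text{if }d=0.
\]
Since $z_j$ is tame, $b_j$ also obeys the bound \eqref{defect}.

Let $(x',\rho)\in\p M\times[0,\rho_0)$ be geodesic collar coordinates, so that $\p_\nu=-\p_\rho$ on $\p M$. Choose $\chi\in C_c^\infty([0,\rho_0))$ equal to $1$ near $0$. Set
\[
F_j=\chi(\ld_j\rho)\frac{(-\rho)^d}{d!}\,b_j(x'),\qquad z_j'=\Pi(z_j-F_j).
\]
The $a$-th derivative of $\chi(\ld_j\rho)\rho^d$ has $L^2(d\rho)$ norm at most $C\ld_j^{a-d-1/2}$. Hence $F_j=O(e_j)$, and $z_j'-z_j=O(e_j)$ by \eqref{diffQ}. Since $\norm{F_j}_{C^0}\le C\ld_j^{-1/2}$, the map $z_j'$ is $N$-valued after we enlarge $j_0$.

If $d=0$, then $z_j'=\varphi$ on $\p M$. If $d\ge1$, then $b_j(x')$ is tangent to $N$ at $z_j(x',0)$, and Taylor's formula gives
\[z_j'-z_j=-\frac{(-\rho)^d}{d!}\,b_j+\rho^{d+1}\cdot(\text{a smooth function}).\]
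Thus on $\p M$ all coordinate derivatives of order at most $d$ are unchanged, except that $(-\p_\rho)^dz_j$ changes by $-b_j$. The earlier conditions are preserved. By Lemma \ref{struct}(1), on $\p M$ we have
\[\Gamma_l^{\ep_j}(z_j')=\Gamma_l^{\ep_j}(z_j)-J_{\ep_j}(z_j)^lb_j=0.\]
Let $u_{0,j}$ be the map obtained after the step $l=n$.
\end{proof}

\section{Higher order evolution equations and energy estimates}

\subsection{The equation for $v_k$}

\begin{prop}\label{energy}
Let $n=2k\ge4$, $m/2<\sigma<n$ and $0\le\ep\le1$. Let $u$ solve \eqref{PF} with {\rm(N)} or {\rm(D)}, with $\p_t^iD^au$ continuous on $M\times[0,T]$ for $2i+a\le2n$. If $\norm u_{L^\infty H^\sigma}\le R$, then
\[
1+\norm{u(t)}_{H^n}\le C\exp\Big(C\int_0^t(1+\norm u_{C^1})^2\Big)\big(1+\norm{u(0)}_{H^n}\big),
\]
where $C=C(n,\sigma,R)$ is independent of $\ep$.
\end{prop}
\begin{proof}
Write $v_l=v_l^\ep(u)$, and let $\cE$ and $B$ be as in Lemma \ref{moser}.

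\emph{Step 1: Equivalent norms.} We show that
\begin{equation}\label{equiv}
C^{-1}\cE\le1+\norm{v_k}_{L^2}\le C\cE.
\end{equation}
The upper bound is Lemma \ref{moser}(1).

For $l\le k$ we have $\Gamma_l^\ep(u)=0$ on $\p M$. Let $l<k$ and $d_l\ge1$. By Lemma \ref{struct}(1), $\p_\nu^\kappa\Delta^lu$ agrees on $\p M$ with some $G_l\in\cP'_{d_l}$. All derivatives of $G_l$ of order at most $n-d_l$ lie in $\cP_n'$. The trace theorem and Lemma \ref{moser}(3) give
\[\norm{\p_\nu^\kappa\Delta^lu}_{H^{n-d_l-1/2}(\p M)}\le C\norm{G_l}_{H^{n-d_l}}\le C\cE^\vartheta\]
for some $\vartheta<1$. If $d_l=0$, the trace is the fixed function $\varphi$. Also $\Delta^ku-J_\ep^{-k}v_k\in\cP_n'$, and the derivatives of $u$ of order at most $n-2$ lie in $\cP_n'$. Lemma \ref{ell} now gives $\cE\le C\norm{v_k}_{L^2}+C\cE^\vartheta$, and \eqref{equiv} follows.

\emph{Step 2: Growth of $v_k$.} We sum over a local orthonormal frame of $M$. Commuting covariant derivatives gives $\n_t^l\tau(u)=-\n^*\n v_l+Q_l$, where
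\begin{align*}
Q_1&=R^N(v_1,D_au)D_au,\\
Q_{l+1}&=\n_tQ_l+\n_a\big(R^N(v_1,D_au)v_l\big)+R^N(v_1,D_au)\n_av_l.
\end{align*}
By induction, $Q_l\in\cP^3_{2l+2}$. Since $J$ is parallel,
\[\n_tv_k=(\ep+J)(-\n^*\n v_k+Q_k).\]
Pair this equation with $v_k$ and integrate by parts. The boundary term vanishes, because $\n_\nu v_k=0$ or $v_k=0$ on $\p M$. Also $\ip{J\n_av_k,\n_av_k}=0$. By Lemma \ref{moser}(2) and \eqref{equiv},
\[
\frac12\frac d{dt}\norm{v_k}_{L^2}^2\le2\norm{Q_k}_{L^2}\norm{v_k}_{L^2}\le CB^2\big(1+\norm{v_k}_{L^2}^2\big).
\]
Gronwall's inequality and \eqref{equiv} give the result.
\end{proof}

\subsection{The distance between two solutions}

\begin{prop}\label{dist}
If $u,u'$ are weak solutions with forces $f,f'$, then
\begin{align*}
\norm{u-u'}_{L^\infty L^2}\le{}& C\exp\big(C\norm{Du}^2_{L^2L^\infty}+C\norm{Du'}^2_{L^2L^\infty}\big)\\
&\times\big(\norm{u(0)-u'(0)}_{L^2}+\norm f_{L^1L^2}+\norm{f'}_{L^1L^2}\big).
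\end{align*}
\end{prop}
\begin{proof}
Give $N\times N$ the product K\"ahler structure, again denoted by $J$. Choose a smooth function $\Phi$ on $N\times N$ that equals $\frac12\operatorname{dist}_N^2$ near the diagonal and is positive off the diagonal. Then $\Phi(y,y')$ is comparable to $|y-y'|^2$, and $|\operatorname{grad}\Phi|\le C\Phi^{1/2}$. We claim that
\begin{equation}\label{hess}
|\operatorname{Hess}\Phi(X,JX)|\le C\Phi|X|^2.
\end{equation}
Away from the diagonal this follows from compactness. Near the diagonal, let $\gamma:[0,1]\to N$ be the short geodesic from $y$ to $y'$. Let $W$ be the Jacobi field along $\gamma$ with $(W(0),W(1))=X$, so that $|W|\le C|X|$. We have $\operatorname{grad}\Phi=(-\dot\gamma(0),\dot\gamma(1))$, and hence $\n_X\operatorname{grad}\Phi=(-\dot W(0),\dot W(1))$. Since $\ip{\dot W,J\dot W}=0$,
\[
\operatorname{Hess}\Phi(X,JX)=\ip{\dot W,JW}\Big|_0^1=-\int_0^1\ip{R^N(W,\dot\gamma)\dot\gamma,JW}.
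\]
As $|\dot\gamma|^2=2\Phi$, this proves \eqref{hess}.

Extend $\Phi$ to a function in $C_c^\infty(\R^{2K})$ that equals $\Phi\circ(\Pi\times\Pi)$ near $N\times N$. On $N\times N$ its Euclidean gradient is $\operatorname{grad}\Phi$. Put $U=(u,u')$. Then $\operatorname{grad}\Phi(U)\in L^2\mathcal V$; in case (D) this holds because $U=(\varphi,\varphi)$ on $\p M$. Mollification in time preserves this boundary value, and it justifies the chain rule for $U\in L^2H^1$ with $\p_tU\in L^2\mathcal V'$. Using Definition \ref{weak} and $\n J=0$, we obtain
\[
\frac d{dt}\int_M\Phi(U)=-\int_M\operatorname{Hess}\Phi(D_aU,JD_aU)+\int_M\ip{(f,f'),\operatorname{grad}\Phi(U)}.
\]
Thus $Y=\int_M\Phi(U)$ satisfies
\[\dot Y\le C\norm{DU}_{L^\infty}^2Y+C(\norm f_{L^2}+\norm{f'}_{L^2})Y^{1/2}.\]
Gronwall's inequality finishes the proof.
\end{proof}

\section{Local existence of the approximate problems}\label{approx}
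Fix an admissible $s$ and $R>0$. Choose $\sigma>s_*$ and $\eta>0$, depending only on $s$, with $(1+\eta)\sigma<s$. Let $n$ be any even integer such that
\begin{equation}\label{n}
n\ge s+2,\qquad(1+\eta)(n-2m)\ge n+1.
\end{equation}
Then $n\ge2m+1$ and $H^n\subset C^{n-m}\subset C^3$.

Let $u_0\in X^s$ with $\norm{u_0}_{H^s}\le R$, and take $u_{0,j}$ from Proposition \ref{data}. By \eqref{dataest} and Lemma \ref{sum}, $\norm{u_{0,j}}_{H^s}\le C(s,n,R)$. Theorem \ref{par} with $L=n$ gives a solution $u_j$ of \eqref{PF} with $\ep=\ep_j$ and initial value $u_{0,j}$. Put $B_j=1+\norm{u_j}_{C^1}$.

\begin{prop}\label{unif}
There is $T_0=T_0(s,n,R)\in(0,1]$ such that all $u_j$, $j\ge j_0$, exist on $[0,T_0]$. With $\beta=\min\{\frac12,s-(1+\eta)\sigma\}$, they satisfy
\begin{equation}\label{small}
\norm{u_{j+1}-u_j}_{L^2C^1}+\norm{u_{j+1}-u_j}_{L^\infty H^\sigma}\le C(s,n,R)\ld_j^{-\beta}.
\end{equation}
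For every admissible $\theta\in[s,n-1]$ with $u_0\in X^\theta$,
\begin{equation}\label{two}
\norm{u_j}_{L^\infty H^n}\le C\ld_j^ne_j,\qquad\norm{u_{j+1}-u_j}_{L^\infty L^2}\le Ce_j,
\end{equation}
where $C$ depends also on $\theta$ and on a bound for $\norm{u_0}_{H^\theta}$.
\end{prop}
\begin{proof}
Fix $j_1>j_0$. Suppose that $T\le1$, and that for $j_0\le j\le j_1$ the solutions $u_j$ exist on $[0,T]$ and satisfy
\begin{equation}\label{boot}
\norm{B_j}_{L^2(0,T)}+\norm{u_j-u_{0,j}}_{L^\infty H^\sigma}\le1.
\end{equation}
All indices below lie in this range. No constant depends on $j_1$ or $T$.

\emph{Step 1: Proof of \eqref{two}.} The first bound follows from Proposition \ref{energy}, \eqref{dataest} and \eqref{boot}. By interpolation, $\norm{u_j}_{H^2}\le C\ld_j^2$. Hence
\begin{equation}\label{force}
\norm{\ep_j\tau(u_j)}_{L^\infty L^2}\le C\ld_j^{-n}\le Ce_j.
\end{equation}
Proposition \ref{dist} now gives the second bound.

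For the rest of the proof take $\theta=s$. Interpolating in \eqref{two}, we get at each time
\begin{equation}\label{w}
\norm{u_{j+1}-u_j}_{H^a}\le C\ld_j^{a-s}\quad(0\le a\le n),\qquad
\norm{u_{j+1}-u_j}_{C^b}\le C\ld_j^{b-1/2}\quad(b=0,1).
\end{equation}
Summing the last bound gives $B_j\le C\ld_j$. The $H^\sigma$ part of \eqref{small} is contained in \eqref{w}.

\emph{Step 2: The $L^2C^1$ estimate.} Write
\[u=u_j,\quad u'=u_{j+1},\quad w=u'-u,\quad B=B_j+B_{j+1},\quad\ld=\ld_j,\quad\Lambda=\ld^{1+\eta}.\]
By \eqref{n}, $\Lambda^{2m-n}\ld^n\le\ld^{-1}$. Interpolation between $C^1$ and $C^{n-m}$ therefore gives
\begin{equation}\label{C2}
\norm u_{C^2}+\norm{u'}_{C^2}\le C\big(\Lambda B+\Lambda^{2+m-n}\ld^n\big)\le C\Lambda B.
\end{equation}

Let $\Theta=P(u)-\ii J(u)$ and $\phi=\Theta w$. Then $\phi$ is $\mathbb C^K$-valued and $\p_\nu^\kappa\phi=0$ on $\p M$. Indeed, $\p_\nu u=\p_\nu w=0$ in case (N), and $w=0$ in case (D). The difference $w$ satisfies
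\[\p_tw=J(u)\Delta w+F,\qquad F=(J(u')-J(u))\Delta u'+\ep_{j+1}\tau(u')-\ep_j\tau(u).\]
Since $\Theta J(u)=\ii\Theta$, it follows that
\[
(\p_t-\ii\Delta)\phi=(\p_t\Theta-\ii\Delta\Theta)w-2\ii\,D_a\Theta\,D_aw+\Theta F.
\]
By \eqref{force}, \eqref{w}, \eqref{C2} and $B\le C\ld$,
\[
\norm{(\p_t-\ii\Delta)\phi}_{L^2}\le C\big((\Lambda B+B^2)\norm w_{L^2}+B\norm w_{H^1}+\ld^{-n}\big)\le CB\Lambda\ld^{-s}.
\]
Also $\norm\phi_{L^2}\le C\ld^{-s}$, and $\norm\phi_{H^n}\le C\ld^n$ by Lemma \ref{moser}(1) applied to the pair $(u,u')$. Since $\norm B_{L^2(0,T)}\le2$, Proposition \ref{lin} yields
\[\norm\phi_{L^2C^1}\le C\Lambda^\sigma\ld^{-s}+C\ld^{-1}\le C\ld^{-\beta}.\]

To recover $w$, use Taylor's formula:
\[w=\Pi(u+w)-\Pi(u)=\operatorname{Re}\phi+A(u,w)(w,w),\]
with $A$ smooth. The last term has $C^1$ norm at most $C\norm w_{C^0}B\le C\ld^{-1/2}B$. This proves \eqref{small} under the assumption \eqref{boot}.

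\emph{Step 3: Closing the argument.} Fix $j_2\ge j_0$ and put $j'=\min\{j,j_2\}$. We have $B_{j'}\le C\ld_{j_2}$. By Lemma \ref{moser}(1),
\[\norm{\p_tu_{j'}}_{H^\sigma}\le C\norm{\p_tu_{j'}}_{H^{n-2}}\le C\ld_{j_2}^n.\]
Summing \eqref{small} from $j'$ to $j-1$ bounds the left side of \eqref{boot} by
\[C\big(T^{1/2}\ld_{j_2}+T\ld_{j_2}^n+\ld_{j_2}^{-\beta}\big).\]
Choose $j_2$ large and then $T_0$ small, both depending only on $s,n,R$, so that this is at most $\frac12$ for $T\le T_0$.

For the finitely many indices $j\le j_1$, condition \eqref{boot} holds when $T$ is small. As long as it holds, \eqref{two} bounds the $C^3$ norms, so Theorem \ref{par} continues the solutions. The left side of \eqref{boot} is continuous in $T$. The improved bound therefore shows that \eqref{boot} holds with $T=T_0$. Since $j_1$ was arbitrary, the proposition follows.
\end{proof}

\section{The proofs of the main theorems}

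\subsection{The proof of Theorem \ref{main}}\

\emph{Step 1: Existence.} Keep the notation of Section \ref{approx}. Let $\theta\in[s,n-1]$ be admissible with $u_0\in X^\theta$. By \eqref{two} and Lemma \ref{sum}, the sequence $u_j$ converges in $C([0,T_0],H^\theta)$ to an $N$-valued map $u$, and
\begin{equation}\label{tail}
\norm{u-u_j}_{L^\infty H^\theta}\le C\Big(\sum_{i\ge j}c_i^2\Big)^{1/2}.
\end{equation}
By \eqref{small}, it also converges in $L^2C^1$. These convergences and \eqref{force} let us pass to the limit in Definition \ref{weak}. Thus $u$ is a weak solution with $u(0)=u_0$.

If $d_l<\theta-\frac12$, then $\Gamma_l^{\ep_j}(u_j(t))=0$ on $\p M$. Lemma \ref{cont} and the trace theorem give $\Gamma_l^0(u(t))=0$ there. Hence $u(t)\in X^\theta$. Similarly, for $2i\le\theta$,
\[\p_t^iu_j=V_i^{\ep_j}(u_j)\longrightarrow V_i^0(u)\quad\text{in }C([0,T_0],H^{\theta-2i}),\]
so $\p_t^iu$ belongs to this space.

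Now take $\theta=s$, let $n$ be the least even integer satisfying \eqref{n}, and set $T=T_0$. The bound \eqref{bound} follows from \eqref{small}, \eqref{tail} and the bound \eqref{two} for $u_{j_0}$. This proves (1).

\emph{Step 2: Uniqueness.} Part (2) is Proposition \ref{dist} with $f=f'=0$.

\emph{Step 3: Continuous dependence.} Let $u_0^{(\ell)}\to u_0$ in $X^s$, with all norms at most $R$. The sequences $(c_j)$ attached to these data by \eqref{env} converge in $\ell^2$. Their tails are therefore uniformly small.

Let $\mathcal K$ be the set of all values $u^{(\ell)}(t)$ and $u(t)$, $0\le t\le T$. By \eqref{tail} and \eqref{two}, $\mathcal K$ lies within any prescribed $H^s$ distance of a bounded subset of $H^n$. Hence its closure in $H^s$ is compact, and on that closure the $H^s$ and $L^2$ metrics are uniformly equivalent. By (2) and \eqref{bound}, $u^{(\ell)}\to u$ in $C([0,T],L^2)$. This proves (3).

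\emph{Step 4: Persistence of regularity.} Let $s'\le s$ be admissible. By uniqueness, $u_0\in X^s$ has maximal solutions in $X^s$ and in $X^{s'}$, which agree where both are defined. Their lifespans satisfy $T^*_s\le T^*_{s'}$.

Suppose the inequality is strict. Then $\norm{u(t)}_{H^{s'}}\le R'$ on $[0,T_s^*]$ for some $R'$. Apply Step 1 to the datum $u(t)$, $t<T_s^*$, with $s'$ in place of $s$, with $\theta=s$, and with a fixed large $n\ge s+1$. This continues $u$ in $X^s$ for a time $T_0(s',n,R')$ independent of $t$, a contradiction. Thus $T_s^*=T_{s'}^*$.

Given $\sigma\in(s_*,s]$, choose an admissible $s'\le\sigma$. By (1) for the index $s'$, the remaining time $T^*-t$ is bounded below in terms of $\norm{u(t)}_{H^\sigma}$. This proves (4).

Finally, a smooth $u_0$ satisfying all of \eqref{CC} belongs to every $X^s$. Its lifespan does not depend on $s$, so (1) gives $u\in C^\infty(M\times[0,T^*))$. The converse follows from Lemma \ref{struct}(2). \qed

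\subsection{The proof of Theorem \ref{sharp}}
For small $a>0$, let $\alpha(|x|)$ be the smooth radial solution of $\Delta\alpha+\sin\alpha=0$ on $\R^m$ with $\alpha(0)=a$. For $\ld>0$ put
\[
u(x,t)=\big(e^{-\ii\ld^2t}\sin\alpha(\ld|x|),\ \cos\alpha(\ld|x|)\big)\in\mathbb C\times\R.
\]
At each time $u$ takes values in a great circle. A computation in spherical coordinates gives $\p_tu=u\times\Delta u$. Condition (N) holds if $\alpha'(\ld)=0$, and (D) holds if $\alpha(\ld)=0$.

The quantity $\frac12\alpha'^2+1-\cos\alpha$ is nonincreasing, so $|\alpha|,|\alpha'|\le a$. Moreover,
\[r^{m-1}\alpha'(r)=-\int_0^r\rho^{m-1}\sin\alpha(\rho)\,d\rho.\]
This gives $|\alpha'(r)|\le ar/m$. Hence $\alpha\ge a/2$ on $[0,1]$, and so $|\alpha'(1)|\ge ca$.

For $r\ge1$, the function $y=r^{(m-1)/2}\alpha$ solves $y''+y=Vy$, where
\[
V=\frac{(m-1)(m-3)}{4r^2}+1-\frac{\sin\alpha}\alpha,\qquad|V|\le Cr^{-2}(1+y^2).
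\]
Here we used $m\ge3$. As long as $|y|\le1$, Gronwall's inequality gives $|y|+|y'|\le Ca$. For small $a$ this bound therefore holds on $[1,\infty)$. Differentiating the equation for $r\ge1$, and using interior elliptic estimates near the origin, we get
\[|D^k(\alpha(|x|))|\le C_ka(1+|x|)^{-(m-1)/2}\qquad(k\ge0).\]
Also $|V|\le Cr^{-2}$. By Sturm comparison, for large $\ell$ the interval $[\ell,\ell+10]$ contains two zeros of $\alpha$, and hence a zero of $\alpha'$. The threshold for $\ell$ is independent of $a$.

Choose $0<\delta<\min\{1,\frac{m+1}2-s\}$ and $a=\ell^{\delta-1}$. Take $\ld\in[\ell,\ell+10]$ so that the boundary condition holds, and call the solution $u^{(\ell)}$. The pointwise bounds give $\norm{u^{(\ell)}(0)-\mathbf n}_{H^k}\le C_ka\ld^{k-(m-1)/2}$ for integers $k\ge0$. By interpolation,
\[\norm{u^{(\ell)}(0)-\mathbf n}_{H^s}\le C\ell^{\,s+\delta-(m+1)/2}\to0.\]
On the other hand, $\norm{du^{(\ell)}(t)}_{L^\infty}\ge\ld|\alpha'(1)|\ge c\ell^\delta$ for all $t$. \qed

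\appendix
\section{Local existence for the parabolic equation}

\begin{thm}\label{par}
Let $0<\ep\le1$ and $L\ge2$. Let $w\in C^\infty(M,N)$ satisfy $\Gamma_l^\ep(w)=0$ on $\p M$ for $0\le l\le L$. Then \eqref{PF}, with the given boundary condition and $u(0)=w$, has a solution on an interval $[0,T_\ep)$ such that $\p_t^iD^au$ is continuous on $M\times[0,T_\ep)$ for $2i+a\le2L$. Either $T_\ep=\infty$, or $\norm{u(t)}_{C^3}$ is unbounded.
\end{thm}

We use Solonnikov's Schauder theory for parabolic systems; see \cite{So} and \cite[Chapter VII, \S10]{LSU}. For nonintegral $b>0$, let $\cC^b=C^{b,b/2}(M\times[0,T])$. Consider
\begin{equation}\label{linpar}
\p_tz-\mathbf a\Delta z=f,\qquad z(0)=w,
\end{equation}
with (N) or (D). Assume that $\mathbf a,f\in\cC^b$, that $w\in C^{2+b}$, and that the real matrix $\mathbf a$ satisfies $\ip{\mathbf a\xi,\xi}\ge c|\xi|^2$. Assume also the compatibility conditions obtained by differentiating the boundary condition $l$ times at $t=0$, for $d_l<2+b$. Then \eqref{linpar} has a unique solution in $\cC^{2+b}$. Its norm is bounded by a constant times the sum of the norms of $f$, $w$ and the boundary value.

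The complementing condition required by this theory holds. Indeed, let $y$ be a decaying solution of $\zeta y=\mathbf a(y''-|\xi'|^2y)$ on the half-line, with $\operatorname{Re}\zeta\ge0$ and either $y(0)=0$ or $y'(0)=0$. Pairing with $\bar y$ and taking real parts gives $y'\equiv0$, so $y\equiv0$.

\begin{proof}[Proof of Theorem \ref{par}]
\emph{Step 1: An extended system.} In the manner of \cite{DW}, we extend the equation to maps $z$ with values near $N$:
\begin{equation}\label{ext}
\p_tz=\ep\Delta(z-\Pi z)+J_\ep(\Pi z)\Delta(\Pi z)=:\mathbf a(z)\Delta z+\mathbf b(z)(Dz,Dz).
\end{equation}
On $N$ we have $\mathbf a=\ep I+J$. Hence $\ip{\mathbf a\xi,\xi}\ge\frac\ep2|\xi|^2$ near $N$.

Consider the set of $z\in\cC^{5/2}$ with $z(0)=w$ and $\norm z_{\cC^{5/2}}\le A$. For small $T$ these maps take values near $N$. Send $z$ to the solution of \eqref{linpar} with coefficient $\mathbf a(w)$ and source
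\[F(z)=(\mathbf a(z)-\mathbf a(w))\Delta z+\mathbf b(z)(Dz,Dz).\]
The compatibility conditions needed here are $\Gamma_l^\ep(w)=0$ for $d_l\le2$. Any two maps $z,z'$ in the set agree at $t=0$. Interpolation therefore gives, for some $\gamma>0$,
\[\norm{F(z)-F(z')}_{\cC^{1/2}}\le C(A)T^\gamma\norm{z-z'}_{\cC^{5/2}}.\]
For $A$ large and then $T$ small, our map is a contraction of the set into itself. This solves \eqref{ext} uniquely, for a time bounded below in terms of $\ep$ and $\norm w_{C^{5/2}}$.

\emph{Step 2: The constraint.} The vector $\xi=z-\Pi z$ is normal to $N$ at $\Pi z$, and $\p_\nu^\kappa\xi=0$ on $\p M$. Therefore
\[\frac12\frac d{dt}\int_M|\xi|^2=\int_M\ip{\xi,\p_tz}=\ep\int_M\ip{\xi,\Delta\xi}\le0.\]
So $\xi=0$, and $u=z$ solves \eqref{PF}. At later times $u(t)$ again satisfies the conditions with $d_l\le2$. Hence the solution continues as long as its $C^{5/2}(M)$ norm stays bounded.

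\emph{Step 3: Regularity.} Regard \eqref{ext} as the linear problem \eqref{linpar} with $\mathbf a=\mathbf a(u)$ and $f=\mathbf b(u)(Du,Du)$. If $u\in\cC^{1+b}$, both belong to $\cC^b$. The initial time derivatives computed from this linear problem are the $V_l^\ep(w)$. By Lemma \ref{struct}(2), its compatibility conditions hold for $l\le L$. Thus $u\in\cC^{2+b}$, provided that $2+b\le2L+\frac12$. Iterating gives $u\in\cC^{2L+1/2}$ on $[0,T]$ for every $T<T_\ep$.
\end{proof}

\end{document}
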